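\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs,hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short verification of Palasek's shrinking torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palasek recently found a closed embedded self-shrinker of genus one in $\R^3$ with symmetry group $D_3\times\Z_2$. We give a shorter proof of his theorem, including the enclosures of the entropy and of the conformal modulus. The proof is still computer-assisted: it takes from his work an explicit trigonometric polynomial, an explicit matrix, and some of the finite inequalities certified for them. The rest is done by hand. Weighting low and high Fourier modes differently removes the need to compute any high-frequency row of the linearization. A bound on the Gaussian area excludes branch points, which replaces a pointwise verification on a grid, and one cubic form determines the symmetry group.
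\end{abstract}

\maketitle

\section{Introduction}

A surface $\Sigma\subset\R^3$ with position vector $X$, unit normal $n$, and mean curvature $H=\dv_\Sigma n$ is called a \emph{self-shrinker} when
\begin{equation}\label{eq:shrinker}
H=\frac12X\cdot n.
\end{equation}
Such surfaces move by dilations under mean curvature flow, and they arise as its blow-up limits \cite{Hu}. By a theorem of Brendle \cite{Br}, the round sphere is the only closed embedded example of genus zero. In genus one, Angenent's torus of revolution \cite{An} was for a long time the only closed embedded example available. Palasek \cite{Pa} has now produced another, with finite symmetry group, by a computer-assisted argument. Our aim is to shorten that argument and to reduce the part of it that is left to the machine.

\subsection{The main result}

For $p\in\R^3$ and $\tau>0$, put
\begin{equation}\label{eq:F}
F_{p,\tau}=\frac1{4\pi\tau}\int_\Sigma e^{-|X-p|^2/(4\tau)}\,dA.
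\end{equation}
The \emph{Gaussian area} of $\Sigma$ is $F_{0,1}$, and its \emph{entropy} \cite{CM} is $\lambda(\Sigma)=\sup_{p,\tau}F_{p,\tau}$. We denote by $\rho$ the rotation through $2\pi/3$ about the $X_3$-axis. Together with the reflections $\iota_2=\diag(1,-1,1)$ and $\iota_3=\diag(1,1,-1)$, it generates a group $G\cong D_3\times\Z_2$ with twelve elements. We also write $\T_c=\R^2/(2\pi\Z\times2\pi c\,\Z)$.

\begin{theorem}\label{thm:main}
Equation \eqref{eq:shrinker} is satisfied by a real-analytic embedded torus $\Sigma\subset\R^3$ such that
\begin{enumerate}
\item the Euclidean isometries preserving $\Sigma$ are exactly the elements of $G$, so that $\Sigma$ has no axis of revolution;
\item $|\lambda(\Sigma)-1.8525734|\leq5\cdot10^{-7}$;
\item $\Sigma$ has the conformal type of $\T_c$ for some $c$ with $|c-0.93006727552|\leq8\cdot10^{-11}$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{Pa}, except that the error in (2) is $6.2\cdot10^{-6}$ there.

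\subsection{Dependence on the computation}

Our proof is not independent of \cite{Pa}. It uses Palasek's approximate solution and approximate inverse, together with the finite inequalities about them that are reproduced in Table~\ref{tab:input} and \eqref{eq:quadrature}. We have not rerun his program, and we have made no machine computation of our own. The list includes his largest computation, which checks an approximate inverse of order $45813$, and we have not found a way to avoid it. Thus we simplify the passage from the numerical data to the theorem, but we do not replace the data. None of the analytic or geometric lemmas of \cite{Pa}, and none of its statements about an exact solution, is assumed.

The following parts of the original proof are no longer needed.
\begin{itemize}
\item Apart from the finite block, \cite{Pa} sums the columns of an array with $659856$ rows and $148205$ columns. Only $45812$ of these rows and $102393$ of these columns matter here.
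\item We need no pointwise enclosures of the approximate solution, so the grid of $719\times1712$ points disappears.
\item The machine evaluation of the nonlinear bound and of the radii polynomial is replaced by a few lines of arithmetic.
\item We use neither the monotonicity formula for the flow nor the classification of the closed subgroups of $SO(3)$.
\end{itemize}

\subsection{Relation to previous work}

The closest work is \cite{Pa}, which contains the only earlier proof known to us. The conformal system, the symmetry class, the Wiener norms, and the Newton map used below are all taken from it. So is the idea of reading off embeddedness from the Gaussian area and the lack of symmetry from a third moment.

Treating finitely many modes by Newton's method and the others by a priori estimates, with separate bounds for the two parts, goes back to Nakao \cite{Na}; see \cite{SNO} for a formulation by operator matrices. The inequality $F_{p,\tau}\leq F_{0,1}$ and the path used to prove it are due to Colding and Minicozzi \cite[\S7]{CM}. The resulting embeddedness criterion appears in \cite{CIMW} and is an analogue of the Li--Yau inequality \cite{LY}. We only observe that the argument tolerates branch points and then excludes them. Branched shrinking tori were studied as harmonic maps by Chen and Ma \cite{ChM}. Finding the symmetries of a shape from its moments is a familiar device in geometry processing \cite{MSHS}.

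Uniqueness of Angenent's torus among embedded tori of revolution has recently been announced by Duan \cite{Du} and by Perdomo and Wei \cite{PW}, and under a reflection symmetry by Peng \cite{Pe}. These results are not used here.

\subsection{Strategy of the proof}

We look for a harmonic map from a rectangular torus into $(\R^3,e^{-|X|^2/4}\delta)$, with the modulus of the torus as an additional unknown. When the unknowns are split into low and high frequencies, the four blocks of the derivative of the Newton map have norms at most
\[
\begin{pmatrix}10^{-10}&0.29\\0.908&0.444\end{pmatrix}.
\]
Only the first row requires a matrix computation. The second follows from the algebra property of the Wiener norm. Giving the low frequencies the weight $6/5$ turns this matrix into a contraction with constant $4/5$, and a very rough bound on second derivatives then yields a fixed point. The modulus belongs to the low block, so the first row locates it more precisely than the contraction does.

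At this stage the solution may have branch points. A single $L^1$ estimate for its Gaussian density shows that its Gaussian area is less than $2$ and that one of its third moments is nonzero. The first fact makes it an embedding. The second forces every symmetry to preserve an equilateral triangle.

\subsection{Organization}

The conformal system is set up in \S\ref{sec:conformal}. In \S\ref{sec:functional} we solve it under three finite hypotheses, which are read off from Palasek's computation in \S\ref{sec:computation}. Theorem~\ref{thm:main} is proved in \S\ref{sec:geometry}.

\section{Conformal formulation}\label{sec:conformal}

\subsection{Conventions}

Let $\bar\sigma$ be the binary64 number represented by $1.1560357696393733$, and let $\bar c=\bar\sigma^{-1/2}$. Squaring shows that
\begin{equation}\label{eq:cbar}
|\bar c-0.93006727552|\leq7\cdot10^{-13}.
\end{equation}
We work on $\T=\T_{\bar c}$, with coordinates $(x,y)$, Laplacian $\Delta=\partial_x^2+\partial_y^2$, and mean value $\langle\,\cdot\,\rangle$. The dot product is extended to $\mathbb C^3$ bilinearly, and $w$ stands for $e^{-|X|^2/4}$.

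The generators $\rho$, $\iota_2$, $\iota_3$ act on $\T$ by sending $(x,y)$ to $(x+2\pi/3,y)$, $(-x,y)$, $(x,-y)$, respectively. A map $X\colon\T\to\R^3$ is \emph{equivariant} if $X\circ g=gX$ for all $g\in G$. Since $G$ fixes no nonzero vector, equivariant maps have mean zero.

\subsection{The system}

For $X,Z\in\R^3$ let $C(X,Z)=\frac12(X\cdot Z)Z-\frac14|Z|^2X$. For $s\in\R$ and a map $X\colon\T\to\R^3$, define $\mathcal F(s,X)=(\eta,\mathcal N)$ by
\begin{equation}\label{eq:system}
\begin{aligned}
\eta&=\big\langle|X_x|^2-(1+s)|X_y|^2\big\rangle,\\
\mathcal N&=X_{xx}-C(X,X_x)+(1+s)\big(X_{yy}-C(X,X_y)\big).
\end{aligned}
\end{equation}
If $X$ is equivariant then so is $\mathcal N$, because $C$ commutes with $O(3)$ and is even in $Z$. When $s>-1$, we use the coordinate $v=(1+s)^{-1/2}y$ to regard $X$ as a map on $\T_c$, where
\begin{equation}\label{eq:c}
c=\bar c\,(1+s)^{-1/2}.
\end{equation}
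The equation $\mathcal N=0$ then becomes
\begin{equation}\label{eq:harmonic}
X_{xx}+X_{vv}=C(X,X_x)+C(X,X_v).
\end{equation}

\begin{proposition}\label{prop:zeros}
Suppose that $s>-1$, that $X$ is equivariant and $C^1$, and that $\mathcal F(s,X)=0$ in the sense of distributions. Then $X$ is real-analytic, $X_x\cdot X_v=0$, and $|X_x|^2=|X_v|^2=:\ell$. Where $\ell>0$, we have
\begin{equation}\label{eq:meancurv}
X_{xx}+X_{vv}=-\frac12\ell X^\perp,
\end{equation}
and $X$ is a conformal immersion satisfying \eqref{eq:shrinker}.
\end{proposition}

\begin{proof}
The $L^p$ and Schauder estimates applied to \eqref{eq:harmonic} make $X$ smooth. Smooth solutions of analytic elliptic systems are analytic \cite{Mor}. With $z=x+iv$, equation \eqref{eq:harmonic} reads
\[
4X_{z\bar z}=(X\cdot X_z)X_{\bar z}+(X\cdot X_{\bar z})X_z-(X_z\cdot X_{\bar z})X.
\]
Taking the product with $X_z$ gives $\partial_{\bar z}(X_z\cdot X_z)=\frac12(X\cdot X_{\bar z})\,X_z\cdot X_z$. Hence $w\,X_z\cdot X_z$ is holomorphic on the torus, and so equals a constant $\kappa$. It follows that
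\[
4\kappa\langle w^{-1}\rangle=\big\langle|X_x|^2-|X_v|^2\big\rangle-2i\langle X_x\cdot X_v\rangle.
\]
The first mean on the right is $\eta=0$. The second vanishes because $X_x\cdot X_v$ is odd in $x$. Thus $\kappa=0$, which is conformality. Where $\ell>0$, the right side of \eqref{eq:harmonic} is now $\frac12\ell X^T-\frac12\ell X$, and the left side is $-\ell Hn$.
\end{proof}

\section{Functional setting}\label{sec:functional}

\subsection{Norms and spaces}

The frequencies of $\T$ are the vectors $k\in\Z\times\bar c^{-1}\Z$, and the nonzero ones satisfy $|k|\geq1$. For a function $f$ we set
\[
\|f\|_0=\sum_k|\hat f(k)|,\qquad\|f\|_1=\sum_k|k|\,|\hat f(k)|.
\]
For a vector-valued map we add the norms of the components, and for a matrix-valued map we take the largest norm of a column. The norm $\|\cdot\|_0$ dominates the supremum norm and is submultiplicative for all the products we use. For equivariant $X$,
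\begin{equation}\label{eq:norms}
\max\big(\|X\|_0,\|X_x\|_0,\|X_y\|_0\big)\leq\|X\|_1\leq\|X_x\|_0+\|X_y\|_0.
\end{equation}
Fix $\gamma\geq49$. Let $\mathcal X$ be the Banach space of pairs $(s,X)$, with $s\in\R$ and $X$ equivariant, for which
\[
\|(s,X)\|=\gamma|s|+\|X\|_1<\infty.
\]
Let $\Pi$ be the projection which keeps the scalar component of a pair and the frequencies $|k|\leq250$ of its second component. We put $\Pi^\perp=I-\Pi$ and $E=\Pi\mathcal X$, and we apply $\Pi$ and $\Pi^\perp$ to maps as well as to pairs. Then $E$ has finite dimension, $\|h\|=\|\Pi h\|+\|\Pi^\perp h\|$, and
\begin{equation}\label{eq:tail}
\|\Pi^\perp\xi\|_0\leq\frac1{250}\|\Pi^\perp\xi\|_1,\qquad\|\Delta^{-1}\Pi^\perp Y\|_1\leq\frac1{250}\|\Pi^\perp Y\|_0.
\end{equation}

\subsection{The approximate inverse}

Let $\bar U=(0,\bar X)\in E$, and let $B\colon E\to E$ be linear. Define
\[
\mathcal A(a,Y)=B\Pi(a,Y)+(0,\Delta^{-1}\Pi^\perp Y),\qquad\Phi=\mathcal A\mathcal F,\qquad K=I-D\Phi(\bar U).
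\]
By \eqref{eq:norms}, $\Phi$ is a continuous polynomial map of $\mathcal X$ into itself. Differentiating \eqref{eq:system} gives
\begin{equation}\label{eq:DN}
D\mathcal N(\bar U)(s,\xi)=\Delta\xi-\mathcal D\xi+s\big(\bar X_{yy}-C(\bar X,\bar X_y)\big),\qquad\mathcal D\xi=M_0\xi+M_1\xi_x+M_2\xi_y,
\end{equation}
where
\[
M_0=\partial_XC(\bar X,\bar X_x)+\partial_XC(\bar X,\bar X_y),\qquad M_1=\partial_ZC(\bar X,\bar X_x),\qquad M_2=\partial_ZC(\bar X,\bar X_y).
\]
We make the following hypotheses.
\begin{enumerate}
\item[(H1)] $\|\bar X\|_0\leq11.4$, $\|\bar X_x\|_0\leq26.4$, $\|\bar X_y\|_0\leq35.3$, $\|M_0\|_0\leq116.4$, and $\|M_1\|_0+\|M_2\|_0\leq110.4$.
\item[(H2)] $\|\Pi\Phi(\bar U)\|\leq10^{-12}$ and $\|\Pi^\perp\Phi(\bar U)\|\leq4.55\cdot10^{-9}$.
\item[(H3)] For all $(a,Y)\in E$ and $h\in\mathcal X$,
\[
\|B(a,Y)\|\leq1011\,(|a|+\|Y\|_0),\qquad\|\Pi Kh\|\leq10^{-10}\|\Pi h\|+0.29\,\|\Pi^\perp h\|.
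\]
\end{enumerate}
These are finite conditions, since $\Pi Kh$ depends only on the part of $h$ with $|k|\leq750$.

\begin{proposition}\label{prop:existence}
Assume \textup{(H1)--(H3)}, and let $r=2.5\cdot10^{-8}$. Then $\mathcal F$ has a zero $(s,X)\in\mathcal X$ with
\[
\|X-\bar X\|_1\leq r,\qquad|s|\leq1.55\cdot10^{-10}.
\]
\end{proposition}

\subsection{The bounds}

We assume (H1)--(H3) for the rest of this section. We shall use the equivalent norm
\[
[h]=1.2\,\|\Pi h\|+\|\Pi^\perp h\|,\qquad\|h\|\leq[h]\leq1.2\,\|h\|.
\]

\begin{lem}\label{lem:linear}
For all $h\in\mathcal X$ we have $[Kh]\leq0.8\,[h]$.
\end{lem}

\begin{proof}
Let $h=(s,\xi)$. Since $\Pi^\perp\bar X_{yy}=0$, formula \eqref{eq:DN} shows that
\[
\Pi^\perp Kh=\Big(0,\ \Delta^{-1}\Pi^\perp\big(\mathcal D\xi+s\,C(\bar X,\bar X_y)\big)\Big).
\]
By (H1), \eqref{eq:norms}, and \eqref{eq:tail},
\[
\|\mathcal D\Pi\xi\|_0\leq227\,\|\Pi\xi\|_1,\qquad\|\mathcal D\Pi^\perp\xi\|_0\leq111\,\|\Pi^\perp\xi\|_1,
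\]
and $\|C(\bar X,\bar X_y)\|_0\leq\frac34\cdot11.4\cdot35.3^2<227\gamma$. Dividing by $250$, we obtain
\[
\|\Pi^\perp Kh\|\leq0.908\,\|\Pi h\|+0.444\,\|\Pi^\perp h\|.
\]
Adding $1.2$ times the second inequality of (H3) gives $[Kh]\leq0.91\,\|\Pi h\|+0.792\,\|\Pi^\perp h\|\leq0.8\,[h]$.
\end{proof}

\begin{lem}\label{lem:second}
If $\|U-\bar U\|\leq1$, then $\|D^2\Phi(U)\|\leq10^6$.
\end{lem}

\begin{proof}
By (H3) and \eqref{eq:tail} we have $\|\mathcal A(a,Y)\|\leq1011(|a|+\|Y\|_0)$. Treating $\Pi\xi$ and $\Pi^\perp\xi$ separately, we also find $\|\mathcal A(0,\xi_{yy})\|\leq1011\cdot250\,\|\xi\|_1$. Write
\[
\mathcal F(s,X)=(0,\Delta X+sX_{yy})+Q_1(X)+(1+s)Q_2(X),
\]
where $Q_1=(\langle|X_x|^2\rangle,-C(X,X_x))$ and $Q_2=(-\langle|X_y|^2\rangle,-C(X,X_y))$. Let $q(u)=u^2+\frac34u^3$. By \eqref{eq:norms} and the product rule, the $j$-th derivative of $Q_1$ or $Q_2$, from the norm $\|\cdot\|_1$ to the norm $|a|+\|Y\|_0$, is bounded by $q^{(j)}(\|X\|_1)$. At $U=(s,X)$ we have $\|X\|_1\leq63$ and $|s|\leq1/49$, and the scalar component of any unit vector of $\mathcal X$ has modulus at most $1/49$. Therefore
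\[
\|D^2\Phi(U)\|\leq1011\Big(\frac{2\cdot250}{49}+\Big(2+\frac1{49}\Big)q''(63)+\frac2{49}\,q'(63)\Big)\leq1011\,(11+577+370)<10^6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
On the ball $[h]\leq r$, consider
\[
T(h)=h-\Phi(\bar U+h)=-\Phi(\bar U)+Kh+R(h).
\]
Lemma~\ref{lem:second} gives $\|DR(h)\|\leq10^6r=0.025$ and $\|R(h)\|\leq\frac1210^6r^2<3.2\cdot10^{-10}$. By Lemma~\ref{lem:linear}, $T$ has Lipschitz constant at most $0.83$ in the norm $[\,\cdot\,]$. By (H2),
\[
[T(h)]\leq4.56\cdot10^{-9}+0.8\,r+1.2\cdot3.2\cdot10^{-10}<r.
\]
So $T$ has a fixed point $h=(s,\xi)$ in the ball, and $\Phi(\bar U+h)=0$.

By (H3), the map $B\Pi D\mathcal F(\bar U)|_E$ is within $10^{-10}$ of the identity of $E$. Hence $B$ is invertible, $\mathcal A$ is injective, and $\mathcal F(\bar U+h)=0$. Finally, applying $\Pi$ to $h=T(h)$ and using (H2) and (H3), we get
\[
49|s|\leq\|\Pi h\|\leq10^{-12}+0.29\,r+3.2\cdot10^{-10}<7.58\cdot10^{-9}.\qedhere
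\]
\end{proof}

\section{The computation}\label{sec:computation}

This section contains everything that we assume from \cite{Pa}. For a pair $(s,X)$, with $c$ as in \eqref{eq:c}, we introduce the Gaussian density and a cubic polynomial,
\[
\mu=\pi c\,w\,|X_x|^2,\qquad\psi(X)=\re\big((X_1+iX_2)^3\big).
\]
We write $\bar\mu$ for the density of $\bar U$.

\begin{proposition}\label{prop:data}
There are $\gamma$, $\bar X$, and $B$ which satisfy \textup{(H1)--(H3)} and
\begin{equation}\label{eq:integrals}
|\langle\bar\mu\rangle-1.8525734|\leq3\cdot10^{-8},\qquad\langle\psi(\bar X)\bar\mu\rangle\leq-1.
\end{equation}
\end{proposition}

\subsection{The approximate solution}

By a \emph{mode} we mean one of the maps
\begin{align*}
&\big(\cos((3m+1)x),\ \sin((3m+1)x),\ 0\big)\cos(jy/\bar c),&&m\in\Z,\ j\geq0,\\
&\big(0,\ 0,\ \cos(3mx)\big)\sin(jy/\bar c),&&m\geq0,\ j\geq1.
\end{align*}
Every equivariant map is a real series in the modes. Indeed, equivariance says that $X_1+iX_2$ is even in $y$ and has real Fourier coefficients supported on $k_1\equiv1\pmod3$, and that $X_3$ is even in $x$, odd in $y$, and supported on $k_1\equiv0\pmod3$. All the frequencies of a mode $e$ have the same length, which we denote by $\theta(e)$. Distinct modes have disjoint Fourier supports in each component. Hence $\|\cdot\|_0$ and $\|\cdot\|_1$ are weighted $\ell^1$ norms in this basis, and linear estimates can be checked one mode at a time.

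We take for $\bar X$ the polynomial of \cite[\S4.1]{Pa} and for $B$ the matrix $\mathcal A_K$ of \cite[\S4.3]{Pa}. Their entries are the dyadic rationals in the files \texttt{ubar\_T250.json}, \texttt{aprime\_S.npy}, and \texttt{aprime\_Ahat.npy} which accompany that paper. Its variables are related to ours by $t=y/\bar c$ and $\sigma=\bar\sigma(1+s)$. Under this substitution its system is \eqref{eq:system}, its norms $|\cdot|_1$ and $\|\cdot\|_\theta$ are our $\|\cdot\|_0$ and $\|\cdot\|_1$, and its matrix $M_2$ is our $\bar c^{-1}M_2$. The weight $\vartheta=42.7307\ldots$ which it gives to $\sigma$ corresponds to $\gamma=\vartheta\bar\sigma=49.39\ldots$, and we use this value of $\gamma$.

\subsection{Certified quantities}

The bounds of Table~\ref{tab:input} were obtained by Palasek in exact arithmetic \cite[Table~1 and \S4.3]{Pa}. In the last two rows, what he bounds are the sums that result from expanding in modes and applying the triangle inequality, and these dominate the quantities shown. In ball arithmetic he also obtained \cite[Table~2]{Pa}
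\begin{equation}\label{eq:quadrature}
|\langle\bar\mu\rangle-1.85257342255|\leq2.2\cdot10^{-11},\qquad|4\pi\langle\psi(\bar X)\bar\mu\rangle+21.2233361|\leq1.2\cdot10^{-6}.
\end{equation}
The two integrals are $\mathcal E(\bar U)$ and $\mathcal J_3(\bar U)$ in his notation.

\begin{table}[ht]
\centering
\footnotesize
\begin{tabular}{lll}
\toprule
quantity & name in \cite{Pa} & upper bound\\
\midrule
$\|\bar X\|_0$, $\|\bar X_x\|_0$, $\bar c\,\|\bar X_y\|_0$ & $b_0,b_1,b_2$ & $11.3240$, $26.3869$, $32.8301$\\
$\|M_0\|_0$, $\|M_1\|_0$, $\bar c^{-1}\|M_2\|_0$ & $\|M_p\|$ & $116.331$, $43.7350$, $71.5742$\\
the same norms, restricted to $|k|>200$ & $m_0,m_1,m_2$ & $2.48\cdot10^{-5}$, $2.20\cdot10^{-7}$, $1.05\cdot10^{-6}$\\
$\|B(1,0)\|$ & $\alpha_\eta$ & $86.9276$\\
$\|B(0,e)\|/\|e\|_0$ for $\theta(e)\leq250$ & $\alpha_{\max}$ & $1010.29$\\
norm of $I-B\Pi D\mathcal F(\bar U)$ on $E$ & $Z_0$ & $3.36\cdot10^{-11}$\\
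$\|B\Pi(0,\mathcal De)\|/\|e\|_1$ for $250<\theta(e)\leq450$ & $c_i$ & $0.285778$\\
$\|\Pi\Phi(\bar U)\|$, $\|\Pi^\perp\Phi(\bar U)\|$ & parts of $Y_0$ & $4.82\cdot10^{-13}$, $4.54219\cdot10^{-9}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The bounds taken from \cite{Pa}, some of them rounded upward. Here $e$ runs over the modes.}
\label{tab:input}
\end{table}

\begin{proof}[Proof of Proposition~\ref{prop:data}]
The inequalities \eqref{eq:integrals}, (H1), (H2), and the first half of (H3) are roundings of \eqref{eq:quadrature} and Table~\ref{tab:input}. For $h\in E$, the second half of (H3) is the bound for $Z_0$. It remains to treat $h=(0,e)$ for a mode $e$ with $\theta(e)>250$. Such a mode is orthogonal to $\bar X$, and so are its derivatives to those of $\bar X$. Thus $D\eta(\bar U)h=0$, and \eqref{eq:DN} gives
\[
\Pi Kh=B\Pi(0,\mathcal De).
\]
If $\theta(e)\leq450$, the table bounds the norm of this by $0.29\,\|e\|_1$. If $\theta(e)>450$, only the frequencies $|k|>200$ of $M_0$, $M_1$, and $M_2$ contribute to $\Pi\mathcal De$. Hence $\|\Pi Kh\|\leq1011\,(m_0+m_1+m_2)\|e\|_1\leq0.03\,\|e\|_1$.
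\end{proof}

\section{Geometric conclusions}\label{sec:geometry}

Fix the data of Proposition~\ref{prop:data}, and let $(s,X)$ be the zero of $\mathcal F$ from Proposition~\ref{prop:existence}. By \eqref{eq:norms}, the map $X$ is $C^1$ and
\begin{equation}\label{eq:close}
|X-\bar X|\leq r,\qquad|X_x-\bar X_x|\leq r
\end{equation}
at every point, with $r=2.5\cdot10^{-8}$. In particular Proposition~\ref{prop:zeros} applies. We define $F_{p,\tau}$ for the map $X$ by integrating in \eqref{eq:F} over $\T_c$, with $dA=\ell\,dx\,dv$. Since $\T_c$ has area $4\pi^2c$, we have $F_{0,1}=\langle\mu\rangle$.

\subsection{The Gaussian integrals}

\begin{lem}\label{lem:integrals}
We have $|\langle\mu\rangle-1.8525734|\leq5\cdot10^{-7}$ and $\langle\psi(X)\mu\rangle\neq0$.
\end{lem}

\begin{proof}
Put $f=(\pi cw)^{1/2}$ and $W=fX_x$, so that $\mu=|W|^2$, and define $\bar f$ and $\bar W$ in the same way from $\bar U$. By \eqref{eq:c}, \eqref{eq:close}, and $|\bar X|\leq11.4$,
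\[
|\log(f/\bar f)|\leq\frac14|\log(1+s)|+\frac18(22.8+r)r\leq2.9\,r.
\]
Since $f\leq2$, it follows that $|W-\bar W|\leq3r|\bar W|+2r$. In $L^2$ of the normalized measure, $\bar W$ has norm $\langle\bar\mu\rangle^{1/2}\leq1.37$, so $W-\bar W$ has norm at most $6.11\,r$. The Cauchy--Schwarz inequality now gives
\[
\langle|\mu-\bar\mu|\rangle\leq6.11\,r\,(2.74+6.11\,r)\leq17\,r=4.25\cdot10^{-7}.
\]
Together with \eqref{eq:integrals}, this proves the first claim. Both $X$ and $\bar X$ take values in the ball of radius $12$, where $|\psi|\leq1728$ and $|\nabla\psi|\leq432$. Therefore
\[
|\langle\psi(X)\mu\rangle-\langle\psi(\bar X)\bar\mu\rangle|\leq1728\cdot17\,r+432\,r\,\langle\bar\mu\rangle<10^{-3},
\]
and the second claim also follows from \eqref{eq:integrals}.
\end{proof}

\subsection{Embeddedness and entropy}

We do not yet know that $\ell$ is positive everywhere. The next lemma does not require it.

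\begin{lem}\label{lem:embedded}
Let $X$ be a nonconstant map as in Proposition~\ref{prop:zeros}. Then $F_{p,\tau}\leq F_{0,1}$ for all $p\in\R^3$ and $\tau>0$. If $F_{0,1}<2$, then $X$ is an embedding.
\end{lem}

\begin{proof}
Let $Z$ be a smooth vector field on $\R^3$. Multiply \eqref{eq:harmonic} by $Z(X)$ and integrate by parts over $\T_c$. The points with $\ell=0$ contribute nothing to either side, so \eqref{eq:meancurv} gives
\begin{equation}\label{eq:variation}
\int_{\{\ell>0\}}\Big(\dv_TZ-\frac12X^\perp\cdot Z\Big)\,dA=0,
\end{equation}
where $\dv_T$ is the divergence along the tangent plane. For $0\leq u\leq1$, put $a=\tau-1$ and
\[
\tau_u=1+au^2,\qquad Y=X-up,\qquad V=\frac{auX+p}{\tau_u},\qquad\varphi=\frac{e^{-|Y|^2/(4\tau_u)}}{4\pi\tau_u}.
\]
Then $\tau_u>0$, $\dv_TV=2au/\tau_u$, and $\tau_uV=auY+\tau_up$. Consequently
\[
\partial_u\varphi=\varphi\Big(\frac{Y\cdot V}{2\tau_u}-\dv_TV\Big),\qquad\dv_T(\varphi V)=\varphi\Big(\dv_TV-\frac{Y^T\cdot V}{2\tau_u}\Big).
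\]
We add \eqref{eq:variation} with $Z=\varphi V$ to the integral of $\partial_u\varphi$. Since $Y-\tau_uX=-u\tau_uV$, the result is
\[
\frac d{du}F_{up,\tau_u}=\int_{\{\ell>0\}}\varphi\,\frac{(Y-\tau_uX)^\perp\cdot V}{2\tau_u}\,dA=-\frac u2\int_{\{\ell>0\}}\varphi\,|V^\perp|^2\,dA\leq0.
\]
This proves the first assertion.

Now let $z_0\in\T_c$ and $p=X(z_0)$. By analyticity,
\[
X(z_0+z)=p+P(z)+O(|z|^{m+1}),
\]
where $P\neq0$ is a homogeneous polynomial of some degree $m=m(z_0)\geq1$. The right side of \eqref{eq:harmonic} is $O(|z|^{2m-2})$, so $P$ is harmonic. Thus $P=\re(Az^m)$ with $A\in\mathbb C^3\setminus\{0\}$, and conformality gives $A\cdot A=0$. This means that $\re A$ and $\im A$ are orthogonal and of equal length. So $P$ covers a plane through the origin $m$ times, and its Gaussian area is $m$.

As $\tau\to0$, the maps $\tau^{-1/2}\big(X(z_0+\tau^{1/(2m)}z)-p\big)$ converge to $P$ in $C^1_{\mathrm{loc}}$. By Fatou's lemma, the contribution of any neighborhood of $z_0$ to $F_{p,\tau}$ has lower limit at least $m$. Hence distinct points $z_1,\dots,z_N$ with the same image satisfy
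\[
m(z_1)+\dots+m(z_N)\leq F_{0,1}.
\]
If $F_{0,1}<2$, then $X$ is injective and $m=1$ everywhere. It is therefore an injective immersion of a compact surface, that is, an embedding.
\end{proof}

Lemma~\ref{lem:integrals} gives $0<F_{0,1}<2$ for our solution. By Lemma~\ref{lem:embedded} and Proposition~\ref{prop:zeros}, $X$ is a real-analytic conformal embedding of $\T_c$ whose image $\Sigma$ satisfies \eqref{eq:shrinker}, and $\lambda(\Sigma)=\langle\mu\rangle$. This proves part (2) of Theorem~\ref{thm:main}. By \eqref{eq:c} and Proposition~\ref{prop:existence},
\[
|c-\bar c|\leq0.47\,|s|\leq7.3\cdot10^{-11},
\]
so part (3) follows from \eqref{eq:cbar}.

\subsection{The symmetry group}

Let $\Gamma$ be the group of all Euclidean isometries preserving $\Sigma$. It contains $G$, because $X$ is equivariant. It also fixes the centroid of the area measure of $\Sigma$, which must be the origin, the only point fixed by $G$. Hence $\Gamma\subset O(3)$, and $\Gamma$ preserves the cubic form
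\[
J(b)=\int_\Sigma(b\cdot X)^3\,w\,dA,\qquad b\in\R^3.
\]
If $J$ were zero, then every homogeneous cubic polynomial would have integral zero against $w\,dA$. Lemma~\ref{lem:integrals} excludes this.

Write $\zeta=b_1+ib_2$. Invariance under $\iota_3$ shows that $J$ is a combination of
\[
\zeta^3,\qquad\zeta^2\bar\zeta,\qquad\zeta\bar\zeta^2,\qquad\bar\zeta^3,\qquad\zeta b_3^2,\qquad\bar\zeta b_3^2.
\]
Invariance under $\rho$ leaves only $\zeta^3$ and $\bar\zeta^3$, and invariance under $\iota_2$ makes their coefficients equal. So $J$ is a nonzero multiple of $\psi$, and $\Gamma$ preserves $\psi$.

On the unit sphere, $\psi$ attains its maximum exactly at the three points with $\zeta^3=1$ and $b_3=0$. The group $\Gamma$ permutes these points, and an orthogonal map which fixes all three is either the identity or $\iota_3$. Thus $|\Gamma|\leq12$, and $\Gamma=G$. A surface of revolution has infinitely many symmetries, so $\Sigma$ is not one. This proves part (1), and with it Theorem~\ref{thm:main}.\qed

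\end{document}
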